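\documentclass[aps,pre,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exact Critical Line of a Resonantly Driven Condensate at Arbitrary Interaction Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Bose-Einstein condensate, driven from its ground state by a weak rotating field, is studied in the full Gross-Pitaevskii equation. The locked and unlocked first oscillations are proved to be separated by a critical line of zero width, on which the population stays on a plateau forever. This holds at every repulsive coupling, for all modes of a ring and for all sufficiently high multipolarities in a three-dimensional harmonic trap. The critical laws are established arbitrarily close to the line. On the ring, the population is also shown to remain locked for all time, up to a threshold that asymptotically coincides with the line.
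\end{abstract}

\maketitle

A resonant alternating field can pump a trapped condensate from its ground state into an excited coherent mode [1]. Yukalov, Yukalova and Bagnato [2] found that the two-mode equations of this process change their behaviour abruptly on a line $b+\delta\cong1/2$, where $b$ and $\delta$ are the amplitude and the detuning in units of the interaction. From an averaged system they obtained critical indices $1/2$. The two-mode equations are now well understood. The transition is a separatrix crossing [3], near which the period and the time averages are logarithmic [4,5]. The entire line, with its end point, is known and has been probed in a thermal gas [6]. Similar thresholds occur for a forced Duffing oscillator [7] and in variational models of a condensate [8]. Less is known about the Gross-Pitaevskii equation itself. Simulations show a sharp change [9], and rigorous reductions to two modes exist for double wells [10,11]. However, any approximation with a nonzero error leaves a strip around the line where the outcome is undecided, and the critical behaviour takes place inside that strip. Moreover, the two-mode equations require the interaction to be small compared with the transition frequency [3].

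Here we remove both limitations for a rotating field. We prove that the untruncated equation has a unique critical amplitude $\varepsilon_c$, and that every other nearby amplitude, however close, gives one of two definite outcomes. At a fixed interaction strength, the line starts from a Bogoliubov frequency $\omega_\ell$, rather than from the difference of the coherent-mode energies. For small $\Delta=\omega_\ell-\omega$, the critical amplitude and the time $T$ needed to pass the population plateau are
\begin{equation}
\varepsilon_c=\frac{2|\Delta|^{3/2}}{3F\sqrt{3|\kappa|}}\left[1+O(|\Delta|^{1/2})\right],\qquad
T\simeq\frac{\sqrt3}{|\Delta|}\,\ln\frac{\varepsilon_c}{|\varepsilon-\varepsilon_c|}\,,\tag{1}
\end{equation}
with the constants $F$ and $\kappa$ defined below. Across the line, the height of the first oscillation jumps by a factor tending to four. At weak coupling, the same proof turns the two-mode line into an exact one. The idea of confining the neutral directions near a saddle by the conserved energy comes from the theory of center-stable manifolds [12,13]. The main new step is an estimate for the derivative of the solution with respect to the amplitude, valid however long the plateau lasts.

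We set $\hbar=m_0=1$ and consider
\begin{equation}
i\partial_t\varphi=\left[\hat H_0+g|\varphi|^2+\varepsilon V\cos(\ell\theta-\omega t)\right]\varphi,\qquad \varphi|_{t=0}=\varphi_0,\tag{2}
\end{equation}
where $g>0$, $\ell\ge1$ is an integer, and $\varphi_0>0$ is the unique normalized ground state [14], with chemical potential $\mu$. Two traps are treated. On the ring, $\hat H_0=-\frac12\partial_\theta^2$, $V=1$, and integrals are taken with $d\theta/2\pi$. In the harmonic trap, $\hat H_0=-\frac12\nabla^2+\frac12(r^2+\omega_\parallel^2x_3^2)$ in cylindrical coordinates. There $V(r,x_3)\ge0$ is not identically zero, and $Ve^{i\ell\theta}$ is smooth and bounded together with its derivatives. The solution is $2\pi/\ell$-periodic in $\theta$, and only such functions are used. The population of the mode is measured by
\[
n(t)=(\varphi,\hat M\varphi),\qquad \hat M=-(i/\ell)\,\partial_\theta ,
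\]
which equals the excited fraction when only the harmonics $0$ and $\ell$ are occupied.

We use the following standard facts. Equation (2) is globally well posed in the energy norm $\|\varphi\|^2=(\varphi,(1+\hat H_0)\varphi)$. It conserves $\|\varphi\|_2$ and the energy in the frame rotating with the field. For $|t|\le1$, the solution depends smoothly on the initial state, $g$ and $\varepsilon$, with derivatives bounded on bounded sets, uniformly for bounded $\omega$. These follow because the Duhamel formula is a polynomial contraction on short intervals, in the algebra $H^1$ on the ring and in Strichartz spaces in the trap [15].

In the rotating frame, write the wave function, up to a phase, as $\sqrt{1-N}\,\varphi_0+u$, where $u\perp\varphi_0$ and $N=\|u\|_2^2$. Then $i\dot u=\partial H/\partial\bar u$, where the energy, counted from its initial value, is exactly
\begin{align}
H={}&(u,(\hat H_0-\mu-\omega\hat M)u)+g(1-N)\!\int\!\varphi_0^2(2|u|^2+\re u^2)
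+2g\sqrt{1-N}\!\int\!\varphi_0(|u|^2-N\varphi_0^2)\re u\nonumber\\
&+\frac g2\!\int\!(|u|^4+N^2\varphi_0^4)+\varepsilon\!\int\! V\cos\ell\theta\,\big(2\sqrt{1-N}\,\varphi_0\re u+|u|^2\big).\tag{3}
\end{align}
Put $L_-=\hat H_0+g\varphi_0^2-\mu$ and $L_+=L_-+2g\varphi_0^2$. In an angular harmonic $m\ne0$, both operators have compact positivity-improving inverses. By the Perron-Frobenius theorem for $L_-^{-1}L_+^{-1}$, the lowest Bogoliubov frequency $\omega_m=\|L_+^{-1/2}L_-^{-1/2}\|^{-1}$ is simple. For $m=\ell$ there are thus $f_\pm>0$ with $L_\pm f_\pm=\omega_\ell f_\mp$ and $\int f_+f_-=1$. Define
\begin{equation}
e_z=f_+\re(ze^{i\ell\theta})+if_-\im(ze^{i\ell\theta})\quad(z\in\mathbb C),\qquad F=\int V\varphi_0f_+>0.\tag{4}
\end{equation}
We require the Landau-type condition
\begin{equation}
\omega_{k\ell}>k\omega_\ell\quad(k\ge2),\qquad\text{and, in the harmonic trap,}\quad\omega_\ell<\ell.\tag{5}
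\end{equation}

Let $H_2,H_3,H_4$ be the terms of degree two, three and four in (3) at $\varepsilon=0$ and $\omega=\omega_\ell$. Let $Y$ consist of all $w\perp\varphi_0$ with $\im(e_z,w)=0$ for every $z$. Condition (5) implies $H_2(w)\ge c\|w\|^2$ on $Y$. Indeed, for $u=u_1+iu_2$ with real $u_1,u_2$,
\[
H_2=(u_1,L_+u_1)+(u_2,L_-u_2)-\frac{2\omega_\ell}{\ell}\int u_1\partial_\theta u_2 .
\]
In the harmonics $\pm k\ell$, the modulus of the last term is at most $k\omega_\ell/\omega_{k\ell}$ times the sum of the first two. In the harmonic $0$, $H_2$ is positive on $\varphi_0^\perp$. Hence $H_2\ge0$, and its kernel is the plane $\{e_z\}$. Finally, $H_2$ is a coercive form plus a compact one; in the trap this follows from $\hat H_0-\omega_\ell\hat M\ge(1-\omega_\ell/\ell)\hat H_0$. This gives the bound. We can therefore define the nonlinear frequency shift $\kappa$ by
\begin{equation}
-\kappa|z|^4=\min_{w\in Y}\left[H_4(e_z)+H_3'(e_z)w+H_2(w)\right].\tag{6}
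\end{equation}
The minimizer $W_z$ is quadratic in $z$ and contains only the harmonics $0,\pm2\ell$. We verify at the end that (5) and $\kappa\neq0$ hold in the cases announced in the abstract.

Two regimes, each with a small parameter $\nu$, are treated together.

(A) The coupling $g>0$ is fixed, (5) holds, and $\kappa\ne0$. We put $\omega=\omega_\ell-3\kappa\nu^2$, $\varepsilon=2|\kappa|b\nu^3/F$, and $I=n/\nu^2$.

(B) The trap is the ring and $g=\nu^2$. We put $\omega=\ell^2/2+\delta g$, $\varepsilon=bg$, and $I=n$. The detuning is written as $\delta=(1-p)(1-2p)$, with fixed $0<p<3/4$.

The corresponding reduced systems are $i\,dz/ds=\partial h/\partial\bar z$, $z(0)=0$, in the slow time $s=\nu^2t$, where
\begin{equation}
h=\kappa(3|z|^2-|z|^4)+2|\kappa|b\re z\ \ \text{(A)},\qquad
h=(1-\delta)|z|^2-|z|^4+b\sqrt{1-|z|^2}\,\re z\ \ \text{(B)}.\tag{7}
\end{equation}
The second is the system of Ref. [2]. On the level $h=0$, the quantity $I=|z|^2$ obeys $(dI/ds)^2=P(I,b)$, with $P=\kappa^2I[4b^2-I(3-I)^2]$ in (A) and $P=I[b^2(1-I)-I(1-\delta-I)^2]$ in (B). At $b=b_*$,
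\begin{equation}
P(I,b_*)=\frac{\lambda^2\,I\,(I-I_*)^2(I_1-I)}{I_*(I_1-I_*)}\,,\tag{8}
\end{equation}
where
\[
(b_*,I_*,I_1,\lambda)=\big(1,\,1,\,4,\,\sqrt3|\kappa|\big)\ \ \text{(A)},\qquad
(b_*,I_*,I_1,\lambda)=\big(2\sqrt{p^3(1-p)},\,p,\,4p(1-p),\,p\sqrt{3-4p}\big)\ \ \text{(B)}.
\]
The orbit from the origin then tends to a real saddle $z_*$, with $z_*^2=I_*$, exponents $\pm\lambda$, and $\partial_bh(z_*)\ne0$. One unstable branch of the saddle returns to $I=0$, and the other rises to $I_1$. The line $b+\delta=1/2$ is the tangent to the curve $(\delta,b_*)$ at $p=1/2$.

We can now state the result for Eq. (2). Fix $0<\sigma<\min(I_*,I_1-I_*)$. Let $T$ be the first time at which $|I-I_*|=\sigma$ after $I$ has reached $I_*-\sigma/2$. {\it For small $\nu$ there is a value $b_c=b_*+O(\nu)$, continuous in $\nu$, with the following properties. For every small $\gamma>0$ there are $d,\nu_0>0$ such that (i)--(iii) hold whenever $\nu<\nu_0$ and $|b-b_*|\le d$.

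(i) If $b=b_c$, then $T=\infty$, and $I(t)=I_*+O(\nu)$ for all $t\ge C\nu^{-2}\ln(1/\nu)$.

(ii) If $b<b_c$, then $T<\infty$, and $I$ returns below $\gamma$ without having exceeded $I_*+\gamma$. If $b>b_c$, then $T<\infty$, $I(T)=I_*+\sigma$, and $I$ goes on to exceed $I_1-\gamma$.

(iii) For $b\ne b_c$, let $\Lambda=\ln(1/|b-b_c|)$. Define the shift of the averaged population and the susceptibility by
\[
\Theta=\frac1T\int_0^T[I(t,b)-I(t,b_c)]\,dt,\qquad \chi=\max_{t\le T}\left|\frac{\partial I}{\partial b}\right| .
\]
Then, with $\pm$ the sign of $b-b_c$,
\begin{equation}
\left|\frac{\lambda\nu^2T}{\Lambda}-1\right|\le\gamma,\qquad
\left|\frac{\ln\chi}{\Lambda}-1\right|\le\gamma,\qquad
|\Lambda\Theta-A_\pm|\le\gamma,\qquad
A_\pm=\int_{I_*}^{I_*\pm\sigma}\sqrt{\frac{I_*(I_1-I_*)}{I(I_1-I)}}\;dI .\tag{9}
\end{equation}

(iv) In (B), and in (A) with $\kappa>0$, if $0<b<b_*-C\nu$, then $I(t)\le I_*+C\nu$ for all $t\ge0$.}

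No lower bound on $|b-b_c|$ in terms of $\nu$ is imposed. In the original variables, (A) gives Eq. (1).

To prove this, we first bring the energy to the form
\begin{equation}
\mathcal H=B(w)+\nu K(z,w)+\nu^2R(z,w,b),\qquad R(z,0,b)=h(z,b)+O(\nu).\tag{10}
\end{equation}
Here $B$ is a coercive quadratic form, and $K$ is a cubic form at least quadratic in $w$. The function $R$ has bounded derivatives uniformly in $\nu$, and the remainder $O(\nu)$ may be differentiated. Throughout, $w$ and $b$ are bounded and $z$ lies in a fixed disc containing the orbits being followed. In (B), that disc has radius less than one and $w$ is small.

In (B), put $u=ze^{i\ell\theta}+\sum_{k\ne0,1}w_ke^{ik\ell\theta}$. Then (3) already has the form (10), with $K=0$ and $B=\frac{\ell^2}2\sum k(k-1)|w_k|^2$.

In (A), put $u=\nu(e_z+w)$ with $w\in Y$. The variable $z$ is canonical, and $(e_z+w,\hat M(e_z+w))=|z|^2+(w,\hat Mw)$. The scaled energy is $\nu^{-2}H=H_2(w)+\nu H_3(e_z+w)+O(\nu^2)$. Rotation through $\pi/\ell$ shows that $H_3(e_z)=0$. Now compose the energy with the time-$\nu$ flow of the Hamiltonian $2\im(W_z,w)$. This map fixes the origin and shifts $w$ by $\nu W_z+O(\nu^2)$. At $w=0$ it shifts $z$ by only $O(\nu^2)$. Since $W_z$ minimizes (6), the term $\nu H_3'(e_z)w$ cancels, and the coefficient of $\nu^2$ at $w=0$ becomes the function $h$ in (7). This gives (10), with $B=H_2$. The map is canonical. It differs from the identity by a finite-rank term that extends smoothly to the dual of the energy space. It can therefore be applied to solutions, and it preserves the equation $i\dot z=\partial\mathcal H/\partial\bar z$.

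Let $\Phi_\tau$ be the exact flow acting on $Z=(z,w,b)$, with $b$ constant. For $|\tau|\le1$,
\begin{equation}
\|D\Phi_\tau\|\le C,\qquad\|D^2\Phi_\tau\|\le C\nu.\tag{11}
\end{equation}
In (A), the second bound results from the scaling $u\propto\nu$, $\varepsilon\propto\nu^3$, and from the change of variables being $O(\nu)$-close to the identity. In (B), it holds because the flow of $u$ is linear when $g=\varepsilon=0$.

The solution starts at $z=w=0$, so $\mathcal H=0$ at all times. By (10) and continuity, as long as $z$ stays in the disc,
\begin{equation}
c\|w\|^2+\nu^2h(z,b)\le C\nu^3.\tag{12}
\end{equation}
In particular, $\|w\|\le C\nu$ and $I=|z|^2+O(\nu)$. This already proves (iv). In the cases listed there, $h\ge c(b_*-b)$ on the circle $|z|^2=I_*$, so (12) forbids reaching that circle.

Write $\mathcal V=\partial_bZ=(\xi,v,1)$, and let a prime denote $d/ds$. Since $\partial_{\bar z}K$ is quadratic in $w$ and independent of $z$, Eqs. (10) and (12) give
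\begin{equation}
iz'=\partial_{\bar z}h+O(\nu),\qquad
i\xi'=D(\partial_{\bar z}h)[\xi,1]+O\big(\|v\|+\nu\|\mathcal V\|\big).\tag{13}
\end{equation}
To control $v$, introduce $Q=D^2\mathcal H(Z)[\mathcal V,\mathcal V]$. By (10) and (12),
\[
Q=2B(v)+O(\nu\|v\|^2+\nu^2\|\mathcal V\|^2).
\]
Differentiating $\mathcal H\circ\Phi_\tau=\mathcal H$ twice gives the exact identity
\begin{equation}
Q(t+\tau)-Q(t)=-D\mathcal H\big(Z(t+\tau)\big)\;D^2\Phi_\tau\big(Z(t)\big)[\mathcal V(t),\mathcal V(t)].\tag{14}
\end{equation}
Suppose that $\|w\|\le\beta\nu$ on $[s_0,s]$, where $\nu\le\beta\le C$. Then $\|D\mathcal H\|\le C\beta\nu$, and by (11) the right side of (14) is $O(\beta\nu^2\|\mathcal V\|^2)$. Also by (11), $\|\mathcal V\|$ changes by at most a bounded factor over a unit interval of $t$. Summing over such intervals yields the key estimate
\begin{equation}
\|v(s)\|^2\le C\Big[\|v(s_0)\|^2+\nu^2\|\mathcal V(s_0)\|^2+\nu^2\|\mathcal V(s)\|^2+\beta\int_{s_0}^s\|\mathcal V\|^2\Big].\tag{15}
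\end{equation}
Its constant does not depend on the length of the interval.

We next follow the solution to the saddle. On any fixed interval $[0,s_1]$, Eq. (13) shows that $z$ is within $O(\nu)$ of the reduced orbit $z^0$. Hence $h=O(\nu)$, and (12) allows $\beta=O(\nu^{1/2})$. Gronwall's inequality, applied to (13) and (15), then gives $\|\mathcal V\|=O(1)$, $\|v\|=O(\nu^{1/4})$, and $\xi=\partial_bz^0+O(\nu^{1/4})$.

Let $x,y$ be linear coordinates centered at $z_*$, along the unstable and stable eigenvectors. Let $\xi_+,\xi_-$ be the corresponding components of $\xi$. The symmetry $z\to\bar z$ interchanges the two eigendirections, so neither is purely imaginary, and $\partial_x|z|^2\ne0$ at $z_*$. Take a small $\rho$, and choose $s_1$ so that the reduced orbit with $b=b_*$ has $|y(s_1)|=\rho/2$ on its final approach; then $x(s_1)=O(\rho^2)$. From now on constants are independent of $\rho$ unless marked by a subscript. We choose $d\le\rho^3$ after $\rho$, and $\nu_0\le\rho^3$ after $d$.

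Along this orbit, $\xi^0=\partial_bz^0$ satisfies $(\xi^0_\pm)'=\pm\lambda\xi^0_\pm+O(e^{-\lambda s}|\xi^0|+1)$. Thus $|\xi^0|\le Ce^{\lambda s}$, and consequently $\xi^0_-$ is bounded. Differentiating $h(z^0,b)=0$ gives $\nabla h\cdot\xi^0=-\partial_bh$. At $s_1$ the right side is bounded away from zero, while $|\nabla h|\le C\rho$. Therefore $|\xi^0_+(s_1)|\ge c/\rho$, and we orient $x$ so that $\xi_+^0>0$. For small $d$ and $\nu_0$, all the exact solutions with $|b-b_*|\le d$ then lie inside the square $|x|,|y|\le\rho$ at time $s_1$, with
\[
\xi_+\ge c/\rho,\qquad |\xi_-|+\|v\|\le C.
\]

Inside the square, Eq. (13) reads
\begin{equation}
x'=\lambda x+O(\rho^2),\qquad y'=-\lambda y+O(\rho^2),\qquad
\xi_\pm'=\pm\lambda\xi_\pm+O(\rho|\xi|+\|v\|+1).\tag{16}
\end{equation}
A solution can thus leave only through a side $x=\pm\rho$, and it does so transversally. A solution that never leaves has $x=O(\rho^2)$ throughout. Moreover, $|h|\le C\rho^2$ in the square, so (12) allows $\beta=C\rho$. We claim that until the exit, however late it occurs,
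\begin{equation}
|\xi_-|+\|v\|+1\le C\sqrt\rho\;\xi_+,\qquad \xi_+'=\left[\lambda+O(\sqrt\rho)\right]\xi_+.\tag{17}
\end{equation}
Suppose the weaker bound $|\xi_-|+\|v\|+1\le\rho^{1/4}\xi_+$, which is true at $s_1$, holds on $[s_1,s]$. Then $\xi_+'\ge\lambda\xi_+/2$, so $\int_{s_1}^s\|\mathcal V\|^2\le C\xi_+(s)^2$. Estimate (15) gives $\|v\|\le C\sqrt\rho\,\xi_+$. Integrating the equation for $\xi_-$ gives the same bound for $|\xi_-|$, and $1\le C\rho\xi_+$. For small $\rho$ this improves the assumed bound, so (17) follows by continuity.

Suppose now that the solution with some amplitude $b_c$ never leaves the square, and take $b>b_c$. As long as all solutions with amplitudes in $[b_c,b]$ are inside, $x$ is strictly increasing in the amplitude, since $\xi_+>0$. By (17), the difference
\[
X(s)=x(s,b)-x(s,b_c)=\int_{b_c}^b\xi_+\,d\tilde b
\]
satisfies $X'=[\lambda+O(\sqrt\rho)]X$. Some solution of the family must therefore exit. By monotonicity, the first to do so is the one with amplitude $b$, and it exits through $x=\rho$. Likewise, each $b<b_c$ exits through $x=-\rho$. At the exit time $s_e$ we have $|X|=\rho+O(\rho^2)$, whereas $|X(s_1)|/|b-b_c|$ lies between two positive constants depending only on $\rho$. Hence
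\begin{equation}
\lambda s_e=[1+O(\sqrt\rho)]\Lambda+O_\rho(1),\qquad \ln\xi_+(s_e)=[1+O(\sqrt\rho)]\Lambda+O_\rho(1).\tag{18}
\end{equation}
In particular, there is at most one such $b_c$.

The same argument applies to the reduced system, with $b_*$ in the role of $b_c$. So the reduced orbits with $b=b_*\pm d$ exit through $x=\pm\rho$ in a finite slow time. By (13), the exact solutions do the same for small $\nu$. The amplitudes that exit through the two sides form disjoint nonempty open sets, which cannot cover an interval. Thus $b_c$ exists. Since exiting through a given side is an open condition in $(b,\nu)$, uniqueness implies that $b_c$ is continuous in $\nu$.

To locate $b_c$, let $z_*(b)$ be the continuation of the saddle, and put $\zeta=z-z_*(b_c)$ on the critical solution. For $s\ge s_1$, $\zeta$ is bounded and obeys $\zeta'=\mathrm{diag}(\lambda,-\lambda)\zeta+O(\rho|\zeta|+\nu)$. Integrating the stable component forward and the unstable one backward from infinity gives
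\[
|\zeta|\le C\big(e^{-\lambda(s-s_1)/2}+\nu\big).
\]
By (13), $dh/ds=O(\nu|\zeta|)$, so $h$ is still $O(\nu)$ at $s=C\ln(1/\nu)$, when $\zeta=O(\nu)$. Thus $h(z_*(b_c),b_c)=O(\nu)$. Since $\partial_bh(z_*)\ne0$, this gives $b_c=b_*+O(\nu)$ and proves (i).

For $b\ne b_c$ and small $d$, the stay in the square is long enough for (16) to give $y(s_e)=O(\rho^2)$. The exit point is then within $O(\rho^2)$ of an unstable branch, and $h=O(\rho^3)$ there. Along the branch outside the square, $|\nabla h|\ge c\rho$. The reduced orbit through the exit point therefore stays within $O(\rho^2)$ of the branch until it passes $I=\gamma$ or $I=I_1-\gamma$. This takes a slow time $O(\ln(1/\rho))$, during which the exact solution follows it within $O_\rho(\nu)$. Since $P$ increases with $b$, the branch $x>0$ is the rising one. This proves (ii). It also shows that $b_c$ is characterized by $T=\infty$, so it does not depend on $\rho$.

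The critical laws (9) now follow. We have $\nu^2T=s_e+O_\rho(1)$, so (18) gives the first. Next, $\partial_bI=2\re(\bar z\xi)+O(\nu\|\mathcal V\|)$, whose modulus is comparable to $\xi_+$ in the square, by (17). After the exit, (13) and (15) allow $\|\mathcal V\|$ to grow by at most a factor $O_\rho(1)$ before time $T$. So (18) gives the second law too.

For the third, split $\int[I(s,b)-I(s,b_c)]\,ds$ at $s_1$ and $s_e$. The first part is $O_\rho(d)$. In the second, the integrand is $O(|X|)$, so that part is $O(\rho)$. In the last, $I(s,b_c)=I_*+O(\rho^2)$, while on the unstable branch Eq. (8) gives
\[
(I-I_*)\,ds=\frac1\lambda\sqrt{\frac{I_*(I_1-I_*)}{I(I_1-I)}}\;dI .
\]
The whole integral is therefore $A_\pm/\lambda+O(\rho)$, and it remains to divide by $\nu^2T$. Since $\Lambda\ge\ln(1/2d)$, choosing first $\rho$ and then $d$ small makes all the errors less than $\gamma$. This completes the proof.

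Thus the average over the first passage has an inverse logarithmic singularity. The susceptibility diverges with an index that tends to $1$ as $\nu\to0$. These laws replace the square roots obtained from the averaged system of Ref. [2], and the infinitely many nonresonant modes do not round them off at any distance from the line.

It remains to verify the conditions of regime (A). On the ring, $\varphi_0=1$ and $\omega_m=m\sqrt{g+m^2/4}$, so (5) always holds. Put $q=\ell^2/2$ and $S=q/\omega_\ell$. Then $f_\pm=S^{\pm1/2}$ and $2g=q(S^{-2}-1)$. For $w=a_1\cos2\ell\theta+ia_2\sin2\ell\theta$, Eq. (3) gives
\[
H_4(e_1)=\frac g{16}(S^{-2}-10-7S^2),\qquad
H_3'(e_1)w=g\Big[\frac{3S-S^{-1}}2\,a_1+a_2\Big],
\]
\[
H_2(w)=(2q+g)a_1^2+2qa_2^2-2\omega_\ell a_1a_2 .
\]
The remaining components of $w$ do not couple to $e_1$. The minimum of $H_3'(e_1)w+H_2(w)$ is $-\frac g{16}(S^{-2}+2-3S^2)$. Hence
\begin{equation}
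\kappa=g\,\frac{\ell^2+3g}{\ell^2+4g}>0,\qquad F=\Big(1+\frac{4g}{\ell^2}\Big)^{-1/4}.\tag{19}
\end{equation}
This is the usual Stokes shift of a periodic wave. So (i)--(iv) hold on the ring for every $g>0$ and every $\ell$. The line starts at $\omega=\ell\sqrt{g+\ell^2/4}$. The two-mode equations would put this point at $\ell^2/2+g$, which is correct only to first order in $g$.

In the harmonic trap, fix $g>0$. Let $\phi_m\propto r^me^{im\theta}\phi_0$ be the normalized oscillator states, with energies $E_0+m$; note that $\mu>E_0$. Since $L_-\le L_+$, the frequency $\omega_m$ lies between the lowest eigenvalues of $L_-$ and $L_+$ in the harmonic $m$. Therefore
\[
\omega_m=m-(\mu-E_0)+\varsigma_m,\qquad 0\le\varsigma_m\le3g\int\varphi_0^2|\phi_m|^2\to0\quad(m\to\infty).
\]
This proves (5) for all large $\ell$.

To find the sign of $\kappa$, write $e_1=f_1e^{i\ell\theta}+f_2e^{-i\ell\theta}$, so that $\|e_1\|_2^2=1+2\|f_2\|_2^2$. We use
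\[
H_2(u)=(u,(L_--\omega_\ell\hat M)u)+2g\int\varphi_0^2(\re u)^2 .
\]
The equality $H_2(e_1)=0$ then gives
\[
(e_1,(\hat H_0-E_0-\ell)e_1)+g\|\varphi_0e_1\|_2^2+2\omega_\ell\|f_2\|_2^2\le\varsigma_\ell\|e_1\|_2^2,
\]
where every term on the left is nonnegative. Hence $\|e_1\|_2\to1$ and $\|\varphi_0e_1\|_2\to0$ as $\ell\to\infty$. On the harmonics $\pm\ell$, the operator $\hat H_0-\ell=\hat H_0\pm i\partial_\theta$ is a magnetic Schr\"odinger operator. The diamagnetic and Sobolev inequalities thus bound $\|e_1\|_6$ uniformly in $\ell$. It follows that $\|\varphi_0e_1^2\|_2^2\le\|\varphi_0^2e_1\|_2\|e_1\|_6^3\to0$. By (3),
\[
H_4(e_1)\ge\frac g2\int\varphi_0^4-o(1),\qquad H_3'(e_1)w=-2g\int\varphi_0^3\re w+o(1)\|w\|_2 .
\]
In the harmonics $\pm2\ell$ we have $L_--\omega_\ell\hat M\ge\mu-E_0-2\varsigma_\ell$, and in the harmonic $0$ the operator $L_-$ has a gap on $\varphi_0^\perp$. So, with $c>0$ independent of $\ell$,
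\begin{equation}
-\kappa\ge\inf_w\Big[c\|w\|_2^2+2g\int\varphi_0^2\big(\re w-\tfrac12\varphi_0\big)^2-o(1)(1+\|w\|_2)\Big].\tag{20}
\end{equation}
The sum of the first two terms is bounded below by a positive constant, so $\kappa<0$ for large $\ell$. Thus (i)--(iii) hold in the harmonic trap for every $g>0$ and all $\ell\ge\ell_0(g)$.

For lower multipolarities $\ell\ge3$, condition (5) alone suffices, except at isolated values of $g$. To see this, define $-\kappa(g)$ for all $g>0$ as the stationary value of (6) at $z=1$ over the harmonics $0,\pm2\ell$. The state $\varphi_0$ is analytic in $g$ because $L_+>0$, and $\omega_\ell,f_\pm$ are analytic because $\omega_\ell$ is simple. On these harmonics $\hat M$ is bounded, so $H_2$ is an analytic Fredholm family.

For $g\to0$, the only null direction of this family is $\phi_{2\ell}$, and we expand as in Ref. [16]. Put $J=\int\phi_0^4$ and $c_\ell=4^{-\ell}\binom{2\ell}{\ell}$. Then
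\[
\omega_m=m+gJ(2^{1-m}-1)+O(g^2),\qquad \int|\phi_\ell|^4=c_\ell J,\qquad \int\phi_0\bar\phi_\ell^{\,2}\phi_{2\ell}=2^{-\ell}c_\ell^{1/2}J .
\]
Since $\omega_{2\ell}-2\omega_\ell=gJ(1-2^{2-\ell}+2^{1-2\ell})+O(g^2)>0$, the family is invertible for small $g>0$, and
\begin{equation}
\lim_{g\to0}\frac{-\kappa}{gJ}=\frac12-2^{1-\ell}+c_\ell\Big[\frac12-\frac{4^{-\ell}}{1-2^{2-\ell}+2^{1-2\ell}}\Big]>0\qquad(\ell\ge3).\tag{21}
\end{equation}
By the analytic Fredholm theorem, $\kappa$ is meromorphic for $g>0$. By (21), its zeros are isolated.

We close with the conditions for observing the effect and the limits of the proof. A field of the form (2) arises from two interfering beams whose angular momenta differ by $\ell$ and whose frequencies differ by $\omega$. The detuning must have the sign of $\kappa$ and be small compared with $|\kappa|$ and with the gaps in (5). No smallness of $g$ is needed. At fixed $g$, however, the plateau population $\Delta/3\kappa$ is small; populations of order one occur in regime (B). By (1), an observation time $t_0$ resolves the line to a relative precision of roughly $\exp(-|\Delta|t_0/\sqrt3)$. Statements (i) and (iv) hold for all time, whereas (ii) and (iii) concern the first passage of the plateau, and we make no claim about later passages. The proof relies on the conserved energy in the rotating frame. It does not cover the standing field $V(\vec r\,)\cos\omega t$ of Ref. [2], for which the existence of a line of zero width is left open here.

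\end{document}
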